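\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\E}{E}
\newcommand{\G}{\mathcal G}
\newcommand{\Gb}{\mathcal G_{\mathrm{bin}}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\renewcommand{\refname}{REFERENCES}

\title{Sharp identification for combining an experimental study with external data when the scale of transportability is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Comparisons that link a trial to external data through a shared treatment assume that conditional effects are transportable. Existing identification results require the investigator to name the scale on which this holds. We assume only that the curvature of the scale lies between those of two reference scales. For binary outcomes, one such class contains the risk difference, the risk ratio, the odds ratio, and every additive threshold model with a log-concave error. For any finite collection of sources and treatments, and without a positivity condition, we characterize exactly the counterfactual means that are compatible with the data. This gives sharp bounds on treatment effects, all testable implications, and criteria for point identification. The known difference-scale and ratio-scale formulas are special cases. With a shared control treatment, the bounds have a closed form, and their width is controlled by the product of the external treatment effect and the discrepancy between the control groups. If one unknown scale must serve all covariate patterns, we give the sharp bounds for acyclic designs explicitly up to a third-order remainder, and prove that computing them exactly is NP-hard.
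\end{abstract}

\section{INTRODUCTION}

Treatments that were never studied together are often compared through a third treatment that appears in both of their studies \cite{bucher}. Ung et al.\ \cite{ung} gave a causal account of such comparisons between an index trial and external data. They identified potential outcome means and average treatment effects when conditional mean differences, or conditional mean ratios, are transportable (their Propositions 9--12). They extended these results to study engagement effects (Propositions 16--19) and to a third target population (Propositions 23--26). Each result concerns one data structure and one scale, which must be chosen in advance. The choice matters, because the two assumptions are largely incompatible \cite{relative}, and two sources with one shared treatment generally cannot tell them apart.

Later work has added efficient estimators \cite{ung26}, general effect measures \cite{boughdiri}, and further analyses of engagement effects \cite{chiu} and of the role of the link function \cite{chandler}. In each case the scale is specified. The closest result on an unspecified scale that we know of is due to Shannin and Brumback \cite{shannin}. They showed that if the risk ratio and the survival ratio agree on the direction of effect modification between two strata, then so do four other standard measures. The corresponding difficulty is well known for difference-in-differences \cite{roth}, where an unknown outcome transformation has recently been studied within the one-parameter Box--Cox family \cite{boxcox}.

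Here, we let the scale range over a nonparametric class and let the data structure be arbitrary. Proposition \ref{main} determines exactly what can be learned. Proposition \ref{anchor} gives a closed form for a shared control treatment, and Proposition \ref{point} gives necessary and sufficient conditions for point identification. Propositions \ref{approx} and \ref{hard} address a single scale common to all covariate patterns. We borrow two tools. Ordering functions by curvature goes back to Pratt \cite{pratt}, and the optimization in Lemma \ref{sweep} is that of Meyer \cite{meyer} for utility functions. Using linear duality to decide whether a table has an additive representation follows Scott \cite{scott}, who treated unrestricted scales.

\section{SETUP AND DATA}

\subsection{Sampling scheme}
Data are sampled separately from finitely many sources, one of which is the index trial. As in the non-nested design of \cite{ung}, probabilities refer to the composite distribution obtained by appending the samples. Statements about almost every $x$ refer to this distribution unless a population is named.

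\subsection{Notation}
Let $X$ be a vector of baseline covariates, $S$ the source ($S=1$ for the index trial), $A$ a treatment with finitely many levels, and $Y$ an outcome with values in a closed set $\mathcal Y\subset\mathbb R$. Conditional outcome means are taken to lie in an open interval $I$ contained in the convex hull of $\mathcal Y$. For binary outcomes, $I=(0,1)$. We write $\delta_t$ for the point mass at $t$, $t^+=\max(t,0)$, and $t^-=\max(-t,0)$.

\subsection{Data}
A \emph{cell} is a pair $e=(s,a)$ of a source and a treatment. The cells \emph{observed} at $x$ are
\[
\Ob(x)=\{(s,a):\Pr[S=s,A=a\mid X=x]>0\}.
\]
A source that records only covariates has no observed cells. We regard a set of cells as the edges of a bipartite graph whose vertices are the sources and the treatments. The graph $\Ob(x)$ may be disconnected, may contain cycles, and may change with $x$.

\subsection{Simplifying assumptions}
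As in \cite{ung}, we set aside non-adherence, censoring, and competing events.

\section{CAUSAL ESTIMANDS}

Let $Y^{s,a}$ be the potential outcome under treatment $a$ and the non-treatment activities of source $s$, and put
\[
m_{s,a}(x)=\E[Y^{s,a}\mid X=x,S=s].
\]
Fix a target source $s^*$, a set of treatments $\mathcal A^*$, and coefficients $b_a$. Our estimand is
\[
\psi=\sum_{a\in\mathcal A^*}b_a\E[Y^{s^*,a}\mid S=s^*]=\sum_{a\in\mathcal A^*}b_a\E[m_{s^*,a}(X)\mid S=s^*].
\]
We take the last expression as the definition and require its terms to be integrable. Potential outcome means and average treatment effects are of this form. Let $\F(x)$ consist of $\Ob(x)$ and, if $\Pr[S=s^*\mid X=x]>0$, the target cells $(s^*,a)$ for $a\in\mathcal A^*$.

The \emph{identified set} is the set of values of $\psi$ under all counterfactual laws that satisfy the stated conditions and generate the observed law. Its infimum and supremum are the \emph{sharp bounds}.

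\section{CORE IDENTIFIABILITY CONDITIONS}

\subsection{Consistency and exchangeability}

\noindent (A1) \emph{Consistency.} If $S=s$ and $A=a$, then $Y=Y^{s,a}$.

\medskip\noindent (A2) \emph{Mean exchangeability over treatment within sources.} For almost every $x$ and each $(s,a)\in\Ob(x)$, $m_{s,a}(x)=\E[Y^{s,a}\mid X=x,S=s,A=a]$.

\medskip
Together these give $m_{s,a}(x)=\E[Y\mid X=x,S=s,A=a]$ on $\Ob(x)$. We impose no positivity condition.

\subsection{Transportability on an unknown scale}

A \emph{scale} is a continuously differentiable function $g:I\to\mathbb R$ with $g'>0$. A table of means is \emph{additive on $g$} if there are numbers $\alpha_s,\tau_a$ with
\[
g(m_{s,a})=\alpha_s+\tau_a\quad\text{for all cells of the table.}
\]
Treatment contrasts on the scale $g$ are then the same in every source.

Fix two twice continuously differentiable scales $g_0,g_1$ whose curvatures $\kappa_j=g_j''/g_j'$ satisfy $\kappa_0\le\kappa_1$. Let $\G$ be the class of scales $g$ such that $\log g'$ is locally absolutely continuous and
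\[
\kappa_0\le\kappa_g\le\kappa_1\quad\text{almost everywhere, where }\kappa_g=(\log g')'.
\]
Equivalently, $g'/g_0'$ is nondecreasing and $g'/g_1'$ is nonincreasing. The class $\G$ is convex and closed under increasing affine transformations.

\medskip\noindent (A3) \emph{Transportability on some scale.} For almost every $x$, the table $(m_e(x):e\in\F(x))$ is additive on some $g\in\G$, which may depend on $x$.

\medskip\noindent (A3$'$) \emph{Transportability on a common scale.} Condition A3 holds with the same $g$ for almost every $x$.

\medskip
Engagement effects are allowed, since they can enter through $\alpha_s$. Consider Figure \ref{fig}(a). In the absence of engagement effects, conditions A9 and A10 of \cite{ung} give A3$'$ with $g(t)=t$ and, for positive means, with $g(t)=\log t$. With engagement effects, the same follows from their conditions A9$^\dagger$ and A11, or A10$^\dagger$ and A11$'$. Their conditions A9$^*$ and A10$^*$ likewise give A3$'$ for a third population.

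\subsection{Reasoning about the class of scales}

Three choices are of particular interest.
\begin{enumerate}
\item If $g_0=g_1$, the scale is known.
\item If $I=(0,\infty)$, $g_0(t)=\log t$, and $g_1(t)=t$, then $\G$ contains both scales of \cite{ung} and everything between them.
\item If $I=(0,1)$, $g_0(t)=\log t$, and $g_1(t)=-\log(1-t)$, the reference scales are those of the risk ratio and the survival ratio. We call this class $\Gb$.
\end{enumerate}
A scale belongs to $\Gb$ exactly when $F=g^{-1}$ has both $\log F$ and $\log(1-F)$ concave, a property known as bi-log-concavity \cite{dumbgen}. Every distribution function with a log-concave density has this property \cite{bagnoli}. Thus A3 holds for $\Gb$ whenever
\[
Y^{s,a}=1\{\varepsilon\le\alpha_s(X)+\tau_a(X)\}
\]
and, given $X$, the error $\varepsilon$ is independent of $S$ and has a log-concave density. The identity, log, logit, probit, and complementary log-log links all belong to $\Gb$.

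\section{IDENTIFICATION}

We begin with arbitrary data structures and then specialize. All proofs are in the Supplement.

\subsection{Identification for an arbitrary data structure}

A \emph{circulation} on a set of cells is an array $c=(c_e)$ whose entries sum to zero within each source and within each treatment. Given a table $m$, any array $c$ defines the signed measure
\[
\mu_c=\sum_e c_e\,\delta_{m_e}.
\]
Circulations form the orthogonal complement of the arrays $\alpha_s+\tau_a$. Hence $m$ is additive on $g$ if and only if $\int g\,d\mu_c=0$ for every circulation $c$.

The following calculation eliminates $g$ from these equations. Let $\mu$ be a finite signed measure of total mass zero on $[l,u]\subset I$, and put $h(t)=\mu((t,u])$. Solve, from right to left,
\begin{equation}\label{ode}
V'(t)=-h(t)-\min\{\kappa_0(t)V(t),\kappa_1(t)V(t)\},\qquad V(u)=0,
\end{equation}
and define $\Lambda(\mu)=V(l)$. We use only the sign of $\Lambda(\mu)$, which does not depend on $[l,u]$ (Lemma \ref{sweep}). The solution is explicit when $\mu$ has finitely many atoms. Indeed, $h$ is then a step function, and
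\begin{equation}\label{phases}
(g_0'V)'=-hg_0'\ \text{ where }V>0,\qquad (g_1'V)'=-hg_1'\ \text{ where }V<0.
\end{equation}

A \emph{completion} is a measurable choice of tables on $\F(x)$, with entries in $I$, that agrees with the observed means on $\Ob(x)$ and has integrable target entries. It is \emph{admissible} if it is the table of means of a counterfactual law that satisfies the stated conditions and generates the observed law.

Let $C(x)$ be the set of tables on $\F(x)$, with entries in $I$, that agree with the observed means and satisfy
\begin{equation}\label{ineq}
\Lambda(\mu_c)\le0\quad\text{for every circulation $c$ on }\F(x).
\end{equation}
Let $L(x)$ and $U(x)$ be the infimum and supremum of $\sum_a b_am_{s^*,a}$ over $C(x)$.

\begin{prop}\label{main}
Suppose conditions A1 and A2 hold.
\begin{enumerate}
\item[(a)] Under A3, a completion is admissible if and only if it lies in $C(x)$ for almost every $x$.
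\item[(b)] Under A3$'$, a completion is admissible if and only if
\[
\Lambda\Big(\E\Big[\sum_e c_e(X)\,\delta_{m_e(X)}\Big]\Big)\le0
\]
for every bounded measurable choice of circulations $c(x)$ on $\F(x)$ such that the means $m_e(x)$ with $c_e(x)\ne0$ stay in a compact subset of $I$.
\item[(c)] Under either condition, the identified set for $\psi$ is an interval. Under A3, the sharp bounds, which may be infinite, are
\[
\E[L(X)\mid S=s^*]\quad\text{and}\quad\E[U(X)\mid S=s^*].
\]
\end{enumerate}
\end{prop}

When $\mathcal A^*$ is empty, parts (a) and (b) list all testable implications of transportability among the observed cells. For a known scale, these are the consistency equations of network meta-analysis \cite{luades}, stated conditionally on $X$. Assuming in addition that engagement effects are absent would not narrow the bounds, because the laws constructed in the proof have none.

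The criterion simplifies when only one target cell $(s^*,a)$ is unobserved. A \emph{route} to $a$ is an array $f$ on $\Ob(x)$ that sums to one within source $s^*$ and within treatment $a$, and to zero within all other sources and treatments. A route exists exactly when $s^*$ and $a$ are connected in $\Ob(x)$; for example, one can put $+1,-1,\dots,+1$ along a path. Every circulation that involves $(s^*,a)$ is a multiple of a route minus the indicator of that cell. So, if the observed cells satisfy \eqref{ineq}, the possible values of $m_{s^*,a}(x)$ are the $y\in I$ with
\begin{equation}\label{route}
\Lambda(\mu_f-\delta_y)\le0\quad\text{and}\quad\Lambda(\delta_y-\mu_f)\le0\quad\text{for every route }f.
\end{equation}
An acyclic graph has at most one route. Where there is no route, every $y\in I$ is possible.

\begin{figure}[ht]
\caption{Conditional means in two data structures. Blank cells are unobserved and $y$ is the target: (a) a shared control treatment; (b) a chain of three sources.}\label{fig}
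\centering\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
(a)&$A=1$&$A=0$&$A=2$\\\hline
$S=1$&$m_{1,1}$&$p$&$y$\\\hline
$S=0$&&$r$&$q$\\\hline
\end{tabular}\qquad
\begin{tabular}{|c|c|c|c|}\hline
(b)&$A=0$&$A=3$&$A=2$\\\hline
$S=1$&$2/3$&&$y$\\\hline
$S=2$&$1/3$&$2/3$&\\\hline
$S=3$&&$4/5$&$1/5$\\\hline
\end{tabular}
\end{figure}

\subsection{Identification with a shared control treatment}

Consider Figure \ref{fig}(a), with the four displayed arms observed at almost every $x$ in the trial population. Suppressing $x$, write
\[
p=m_{1,0},\quad q=m_{0,2},\quad r=m_{0,0},\quad z=p+q-r,\quad D=(p-r)(q-r).
\]
Put $T_g=g^{-1}\{g(p)+g(q)-g(r)\}$. If the argument lies outside $g(I)$, let $T_g$ be the corresponding endpoint of $I$.

\begin{prop}\label{anchor}
Under conditions A1--A3, the possible values of $m_{1,2}(x)$ are exactly the points of $I$ between $T_{g_0}$ and $T_{g_1}$, inclusive. The sharp bounds on $\E[Y^{1,2}\mid S=1]$ are
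\[
\E[\min(T_{g_0},T_{g_1})\mid S=1]\quad\text{and}\quad\E[\max(T_{g_0},T_{g_1})\mid S=1].
\]
For the class $\Gb$, the two integrands are
\begin{equation}\label{closed}
\max\Big\{0,\ z-\frac{D^-}{r}-\frac{D^+}{1-r}\Big\}\quad\text{and}\quad\min\Big\{1,\ z+\frac{D^+}{r}+\frac{D^-}{1-r}\Big\}.
\end{equation}
The same bounds are sharp under A3$'$ if, in the trial population, $D$ does not change sign and $T_{g_0},T_{g_1}$ are integrable and lie in $I$.
\end{prop}

Subtracting from $\E[m_{1,1}(X)\mid S=1]$ gives sharp bounds on the effect of treatment 1 versus treatment 2. For the class between the logarithm and the identity, when $D$ has constant sign and $z>0$, the bounds are the functionals $\rho=\E[pq/r\mid S=1]$ and $\lambda=\E[z\mid S=1]$ of \cite{ung}. When $D$ changes sign, the sharp bounds under A3 extend beyond both.

For binary outcomes, the width of the bounds is at most
\begin{equation}\label{width}
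\E\left[\frac{|p-r|\,|q-r|}{r(1-r)}\ \middle|\ S=1\right],
\end{equation}
with equality when the truncation in \eqref{closed} is inactive. Ignorance of the scale therefore costs little if the control groups are similar \emph{or} the external treatment effect is small. For example, $(p,q,r)=(0.25,0.10,0.20)$ gives $0.125\le y\le0.15625$. For their six effect measures and a single covariate pattern, the validity of this bracket also follows from \cite{shannin}.

The class $\G$ cannot be enlarged by any twice continuously differentiable scale without losing these bounds. To see this, take $p=q=r+\epsilon$. Then $T_g=r+2\epsilon-\kappa_g(r)\epsilon^2+o(\epsilon^2)$, so a scale that always obeys the bounds has $\kappa_0\le\kappa_g\le\kappa_1$. Some restriction on the scale is also needed for a result like \eqref{width}. If $p,q>r$, then every $y>\max(p,q)$ is compatible with some scale, however close $p$ is to $r$.

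\subsection{Identification along a chain of sources}

With more sources, it is not enough to run the analysis on the two reference scales. In Figure \ref{fig}(b), additivity means
\[
g(y)=2g(2/3)+g(1/5)-g(1/3)-g(4/5).
\]
The risk ratio, the survival ratio, and the odds ratio all give $y=1/3$. The risk difference gives $y=2/5$. By \eqref{route}, the set of values possible under $\Gb$ is
\[
[\,4/15,\ 7/15\,].
\]
Each endpoint is attained by a scale that switches between the risk ratio and the survival ratio at an interior risk level (Section S4). Thus the bracketing in \cite{shannin} does not extend to networks, and agreement of the reference scales is no evidence of robustness there.

\subsection{Conditions for point identification}

\begin{prop}\label{point}
Suppose conditions A1--A3 hold. In (a) and (b), suppose also that $g_0=g_1=g$.
\begin{enumerate}
\item[(a)] The mean $\E[Y^{s^*,a}\mid S=s^*]$ is identified if and only if $s^*$ and $a$ are connected in $\Ob(x)$ for almost every $x$ in the target population. For any routes $f(x)$, it then equals
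\[
\E\Big[g^{-1}\Big\{\sum_e f_e(X)\,g(m_e(X))\Big\}\ \Big|\ S=s^*\Big].
\]
\item[(b)] For $a\ne a'$, the effect $\E[Y^{s^*,a}-Y^{s^*,a'}\mid S=s^*]$ is identified if and only if the following holds for almost every $x$ in the target population. Treatments $a$ and $a'$ are connected in $\Ob(x)$, and either they are connected to $s^*$, or
\[
v\mapsto g^{-1}\{v+\tau_a(x)-\tau_{a'}(x)\}-g^{-1}(v)
\]
is constant on its domain.
\item[(c)] Let $\psi=\E[Y^{s^*,a}\mid S=s^*]$. Suppose that the true table at $x$ is additive on a twice continuously differentiable $g$ with $\kappa_0<\kappa_g<\kappa_1$ everywhere. Then $L(x)=U(x)$ if and only if some route $f$ has $\mu_f=\delta_{m_{s^*,a}(x)}$.
\end{enumerate}
\end{prop}

Parts (a) and (b) recover the functionals in Propositions 9--12, 16--19, and 23--26 of \cite{ung}, with positive means in the ratio case. They replace positivity by connectivity, which may be achieved through different sources at different covariate patterns. They also show that, when $S=2$ records only covariates, Proposition 23 of \cite{ung} has no ratio-scale analogue unless the conditional effect is null.

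Part (c) shows that point identification under A3 requires an exact tie between the target mean and an observed mean, whatever the number of sources. Under A3$'$ the situation can be better, because cycles at different covariate patterns constrain the same scale, as in additive models with an unknown link \cite{horowitz}. Proposition \ref{main}(b) uses all such information.

\subsection{Identification under a common scale}

Bounds derived under A3 remain valid under A3$'$, but they may no longer be sharp. One would like a formula as simple as \eqref{closed} for this case. We give an explicit formula up to a remainder, and then show that an efficiently computable exact formula does not exist unless $\mathrm P=\mathrm{NP}$.

\subsubsection{Identifiability conditions}

\noindent (A4) \emph{Acyclic, connected, and bounded structure.} For almost every $x$, the graph $\Ob(x)$ has no cycle. For almost every $x$ in the target population, each $a\in\mathcal A^*$ has a route, whose measure we denote by $\mu_{a,x}$. One compact interval $J\subset I$ contains the observed means on these routes and the numbers $z_a(x)=\int t\,d\mu_{a,x}(t)$, and satisfies $\int g\,d\mu_{a,x}\in g(J)$ for all $g\in\G$.

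\subsubsection{Identification}

Let $d(x)$ be the largest minus the smallest observed mean on these routes. Define
\begin{align*}
\psi_{\mathrm{diff}}&=\sum_a b_a\E[z_a(X)\mid S=s^*],\\
K(t)&=\sum_a b_a\E\Big[\int(v-t)^+\,d\mu_{a,X}(v)-\{z_a(X)-t\}^+\ \Big|\ S=s^*\Big].
\end{align*}
The first quantity is the usual difference-scale functional.

\begin{prop}\label{approx}
Suppose conditions A1, A2, A3$'$, and A4 hold. There is a constant $M$, depending only on $J$, $\kappa_0$, $\kappa_1$, $(b_a)$, and the number of sources, with the following properties.
\begin{enumerate}
\item[(a)] The sharp lower and upper bounds on $\psi$ are within $M\E[d(X)^3\mid S=s^*]$ of, respectively,
\[
\psi_{\mathrm{diff}}+\int_J\min(\kappa_0K,\kappa_1K)\,dt\quad\text{and}\quad\psi_{\mathrm{diff}}+\int_J\max(\kappa_0K,\kappa_1K)\,dt.
\]
\item[(b)] Divide $J$ into $k$ equal intervals, and consider only scales with $\kappa_g=\kappa_0+u_i(\kappa_1-\kappa_0)$ on the $i$th interval, for some $u\in[0,1]^k$. This restriction changes each sharp bound by at most $M/k$.
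\end{enumerate}
\end{prop}

To this order, the width is $\int_J(\kappa_1-\kappa_0)|K|\,dt$. Contributions of opposite sign from different covariate patterns cancel inside $K$, which is how a common scale narrows the bounds.

\begin{prop}\label{hard}
Consider Figure \ref{fig}(a) under conditions A1, A2, A3$'$, and A4, with a binary outcome, the class $\Gb$, and an observed law with finite support and rational probabilities. Unless $\mathrm P=\mathrm{NP}$, no algorithm computes the sharp upper bound on $\E[Y^{1,2}\mid S=1]$ to within $\epsilon$ in time polynomial in the length of the input and $1/\epsilon$.
\end{prop}

The difficulty is thus present already in the basic two-source design. By contrast, evaluating \eqref{closed} takes a fixed number of arithmetic operations per covariate pattern.

\section{ESTIMATION AND INFERENCE}

The bounds in \eqref{closed} use the same three outcome regressions as the known-scale analyses. Both integrands are bounded, and they are Lipschitz in $(p,q,r)$ when $r$ stays away from 0 and 1. Suppose that the regressions are fitted on a separate part of the sample, respect these restrictions, and are consistent in $L^1$ under the trial covariate distribution. Averaging the fitted integrands over trial participants then gives consistent estimates of the bounds. The integrands are not differentiable at $D=0$, so ordinary delta-method intervals need further justification. We do not develop confidence intervals here.

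\section{DISCUSSION}

The identification strategies of \cite{ung}, and their later extensions \cite{ung26,boughdiri}, ask investigators to believe both that effects are transportable and that they know the relevant scale. We have determined what follows when the second belief is weakened to a range of scales. With a shared control and a binary outcome, the loss is bounded by the product in \eqref{width}, which can be estimated and reported with any single-scale analysis. Mechanistic arguments for the risk ratio or the survival ratio \cite{huitfeldt} select one end of the interval at each covariate pattern. In longer chains, the extreme scales differ from the reference scales, and criterion \eqref{route} is needed.

Some limitations remain. Our conditions still assert transportability on some scale, which an unmeasured effect modifier can violate. The inequalities of Proposition \ref{main} can detect only some violations. For a common scale and a graph with cycles, we have an exact characterization but no counterpart of the error bounds in Proposition \ref{approx}. Tests of the inequalities, and uniformly valid confidence intervals for the bounds, are natural next steps.

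\section*{SUPPLEMENT}

\subsection*{S1. Three lemmas}

Fix $t_0\in I$, and let $\G^\circ$ be the set of $g\in\G$ with $g(t_0)=0$ and $g'(t_0)=1$. This set is convex, and every member of $\G$ is an increasing affine transformation of one of its members. The functions $\log g'$, for $g\in\G^\circ$, are uniformly bounded and uniformly Lipschitz on compact sets. The constraints
\[
\int_t^v\kappa_0\le\log g'(v)-\log g'(t)\le\int_t^v\kappa_1\qquad(t<v)
\]
are preserved under limits. By the Arzel\`a--Ascoli theorem, $\G^\circ$ is compact for locally uniform convergence.

The first lemma is a form of Meyer's result \cite{meyer}. We include its short proof.

\begin{lem}\label{sweep}
If $\mu$ is a finite signed measure of mass zero on $[l,u]\subset I$, then
\[
\Lambda(\mu)=\min_{g\in\G}\frac{\int g\,d\mu}{g'(l)}.
\]
In particular, $\Lambda(\mu)>0$ if and only if $\int g\,d\mu>0$ for every $g\in\G$.
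\end{lem}

\begin{proof}
The right side of \eqref{ode} is bounded and measurable in $t$ for fixed $V$, and uniformly Lipschitz in $V$. So there is a unique absolutely continuous solution. Since $\mu$ has mass zero, Fubini's theorem gives $\int g\,d\mu=\int_l^u hg'\,dt$. For $g\in\G$, almost everywhere,
\[
(g'V)'=g'\,\big[-h+\kappa_gV-\min(\kappa_0V,\kappa_1V)\big]\ge-hg'.
\]
Integrating and using $V(u)=0$ gives $\int g\,d\mu\ge g'(l)V(l)$. Equality holds for the scale with $\kappa_g=\kappa_1$ on $\{V<0\}$ and $\kappa_g=\kappa_0$ elsewhere.
\end{proof}

\begin{lem}\label{dual}
Let $\M$ be a linear space of finite signed measures of mass zero, each with compact support in $I$. Some $g\in\G$ satisfies $\int g\,d\mu=0$ for all $\mu\in\M$ if and only if $\Lambda(\mu)\le0$ for all $\mu\in\M$.
\end{lem}

\begin{proof}
Necessity follows from Lemma \ref{sweep}. For sufficiency, take $\mu_1,\dots,\mu_k\in\M$. The image of $\G^\circ$ under $g\mapsto(\int g\,d\mu_i)_{i\le k}$ is compact and convex. If it missed the origin, strict separation would give coefficients $\beta_i$ with $\sum_i\beta_i\int g\,d\mu_i>0$ on $\G^\circ$, and hence on $\G$. Then $\Lambda(\sum_i\beta_i\mu_i)>0$, a contradiction. Therefore the closed sets $\{g\in\G^\circ:\int g\,d\mu=0\}$, for $\mu\in\M$, have the finite intersection property. By compactness, they have a common point.
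\end{proof}

\begin{lem}\label{path}
Let $m$ and $\tilde m$ be tables on the same cells, additive on $g\in\G$ and $\tilde g\in\G$, respectively. There is a continuous path of tables $m^\omega$, $0\le\omega\le1$, from $m$ to $\tilde m$, such that $m^\omega$ is additive on $g^\omega=(1-\omega)g+\omega\tilde g$ and each $m^\omega_e$ lies between $m_e$ and $\tilde m_e$.
\end{lem}

\begin{proof}
Define $m_e^\omega$ by $g^\omega(m^\omega_e)=(1-\omega)g(m_e)+\omega\tilde g(\tilde m_e)$. The function
\[
t\mapsto(1-\omega)\{g(t)-g(m_e)\}+\omega\{\tilde g(t)-\tilde g(\tilde m_e)\}
\]
is continuous and strictly increasing. It is nonpositive at $\min(m_e,\tilde m_e)$ and nonnegative at $\max(m_e,\tilde m_e)$. So $m_e^\omega$ exists, is unique, lies between these points, and depends continuously on $(\omega,m_e,\tilde m_e)$. Finally, a convex combination of additive arrays is additive.
\end{proof}

\subsection*{S2. Proof of Proposition \ref{main}}

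\emph{Every completion can be realized.} Given a completion, keep the observed law of $(X,S,A)$. Conditionally on $X=x$ and $S=s$, draw one variable $Z_a$ for each treatment, independently of $A$, as follows.
\begin{itemize}
\item If $(s,a)\in\Ob(x)$, use the observed law of $Y$ given $(x,s,a)$.
\item If $(s,a)\in\F(x)\setminus\Ob(x)$, use the law with the prescribed mean that is supported on the nearest points of $\mathcal Y$ on either side of that mean.
\item Otherwise, use any fixed law on $\mathcal Y$ with mean in $I$.
\end{itemize}
Set $Y^{s',a}=Z_a$ for every $s'$, and set $Y=Z_A$ in sources that record outcomes. This law satisfies A1 and A2, has no engagement effects, generates the observed law, and has the completion as its table of means. A completion is therefore admissible exactly when it has the additivity required by A3 or A3$'$.

\medskip\emph{Part (a).} At each $x$, apply Lemma \ref{dual} to the space of measures $\mu_c$, with $c$ a circulation on $\F(x)$. It shows that \eqref{ineq} is equivalent to additivity on some $g\in\G$.

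\medskip\emph{Part (b).} The averaged measures in the statement form a linear space $\M$ to which Lemma \ref{dual} applies. If the completion is additive on $g$ almost everywhere, then $g$ integrates to zero against $\M$.

Conversely, suppose $g$ integrates to zero against $\M$. Take compact intervals $J_n$ increasing to $I$. When all entries of the table at $x$ lie in $J_n$, let $c(x)$ be the orthogonal projection of $(g(m_e(x)))_{e\in\F(x)}$ onto the circulations. Otherwise let $c(x)=0$. This choice is bounded and measurable, so
\[
0=\E\Big[\sum_e c_e(X)g(m_e(X))\Big]=\E\|c(X)\|^2.
\]
Letting $n\to\infty$ shows that the table is additive on $g$ almost everywhere.

\medskip\emph{Part (c).} Take two admissible completions $m$ and $\tilde m$. Under A3$'$, apply Lemma \ref{path} with the same $\omega$ at all $x$. The resulting completions are admissible, and their values of $\psi$ are continuous in $\omega$ by dominated convergence. Hence the identified set is an interval.

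Under A3, we use two standard facts \cite{kechris}. A projection of a Borel subset of a product of Euclidean spaces is measurable for every completed probability law. Such a Borel set also admits a selection from its nonempty sections that is measurable for the completed law. By compactness of $\G^\circ$, the tables on a given set of cells that are additive on some $g\in\G$ form a relatively closed set. There are finitely many sets of cells, so $\{(x,m):m\in C(x)\}$ is Borel and its sections are relatively closed.

Write $\ell(m)=\sum_ab_am_{s^*,a}$ and fix $\omega\in[0,1]$. At almost every $x$ in the target population, Lemma \ref{path} and the intermediate value theorem give a table in $C(x)$, entrywise between $m(x)$ and $\tilde m(x)$, at which $\ell$ equals $(1-\omega)\ell(m(x))+\omega\ell(\tilde m(x))$. A measurable selection is an admissible completion. So the identified set is again an interval.

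Clearly $\psi\le\E[U(X)\mid S=s^*]$. For sharpness, fix an admissible $m$. Let $U_n(x)$ be the maximum of $\ell$ over tables in $C(x)$ whose entry at each cell $e$ lies in the convex hull of $J_n\cup\{m_e(x)\}$. This set of tables is compact and contains $m(x)$. A measurable selection of maximizers has integrable target entries, so it is admissible. Moreover, $\ell(m(x))\le U_n(x)\uparrow U(x)$. Monotone convergence shows that the upper bound is sharp. The lower bound follows on replacing $b$ by $-b$. \qed

\subsection*{S3. Proof of Proposition \ref{anchor}}

Fix $x$ in the trial population. For $y\in I$, put
\[
\phi_g(y)=g(y)-g(p)-g(q)+g(r).
\]
This has the sign of $y-T_g$. The graph $\F(x)$ has a single cycle, so $y$ is possible if and only if $\phi_g(y)=0$ for some $g\in\G$.

If $y$ lies between $T_{g_0}$ and $T_{g_1}$, then $\phi_{g_0}(y)\phi_{g_1}(y)\le0$. Some convex combination $g$ of $g_0$ and $g_1$ therefore has $\phi_g(y)=0$.

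Conversely, suppose $\phi_g(y)=0$ with $g\in\G$. If $D=0$, then $y=z=T_{g_0}=T_{g_1}$. Otherwise, since $g$ is increasing, the four means can be ordered as $t_1<t_2\le t_3<t_4$, where $\{t_1,t_4\}=\{r,y\}$ if $D>0$ and $\{t_1,t_4\}=\{p,q\}$ if $D<0$. In both cases,
\[
g(t_4)-g(t_3)=g(t_2)-g(t_1).
\]
Because $g_0'/g'$ is nonincreasing,
\[
g_0(t_4)-g_0(t_3)=\int_{t_3}^{t_4}\frac{g_0'}{g'}\,g'\,dt\le\int_{t_1}^{t_2}\frac{g_0'}{g'}\,g'\,dt=g_0(t_2)-g_0(t_1).
\]
The reverse inequality holds for $g_1$. If $D>0$, these inequalities say that $\phi_{g_0}(y)\le0\le\phi_{g_1}(y)$, so $T_{g_1}\le y\le T_{g_0}$. If $D<0$, they give $T_{g_0}\le y\le T_{g_1}$.

The marginal bounds follow from Proposition \ref{main}(c). Formulas \eqref{closed} and \eqref{width} follow from
\[
\frac{pq}{r}=z+\frac Dr,\qquad 1-\frac{(1-p)(1-q)}{1-r}=z-\frac D{1-r}.
\]
Under the conditions of the last assertion, the order of $T_{g_0}$ and $T_{g_1}$ is the same at almost every $x$. Each bound is then attained by one reference scale used at all $x$. \qed

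\subsection*{S4. The chain in Figure \ref{fig}(b)}

The unique route has $\mu_f=2\delta_{2/3}+\delta_{1/5}-\delta_{1/3}-\delta_{4/5}$. For $\Gb$, equation \eqref{phases} reads $(V/t)'=-h/t$ where $V>0$, and $(V/(1-t))'=-h/(1-t)$ where $V<0$. Take $[l,u]=[1/5,4/5]$.

For $\mu_f-\delta_{4/15}$, the values of $h$ from right to left are $-1,1,0,-1$, with breaks at $2/3$, $1/3$, and $4/15$. At $t=2/3$ we get $V/(1-t)=-\log(5/3)$, and $V$ returns to zero at $t=4/9$. Then $V/t=\log(4/3)$ on $[4/15,1/3]$. The last step subtracts $\log(4/3)$, so $\Lambda=0$.

For $\delta_{7/15}-\mu_f$, the values are $1,-1,0,1$, with breaks at $2/3$, $7/15$, and $1/3$. At $t=2/3$ we get $V/t=\log(6/5)$, and $V$ returns to zero at $t=5/9$. Then $V/(1-t)=-\log(6/5)$ on $[1/3,7/15]$. The last step adds $\log(6/5)$, so $\Lambda=0$.

By Lemma \ref{sweep}, on any fixed interval containing the atoms, $\Lambda(\mu_f-\delta_y)$ is strictly decreasing in $y$ and $\Lambda(\delta_y-\mu_f)$ is strictly increasing. Hence \eqref{route} is equivalent to $4/15\le y\le7/15$.

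\subsection*{S5. Proof of Proposition \ref{point}}

By Proposition \ref{main}(c), $\psi$ is identified exactly when $L=U$ almost everywhere in the target population. Fix such an $x$ and a scale $g$ on which the true table is additive. The solutions of $g(m_{s,a})=\alpha_s+\tau_a$ on $\Ob(x)$ are unique up to \emph{shifts}. A shift adds a constant to the $\tau$'s and subtracts it from the $\alpha$'s within one connected component. A solution gives a table in $C(x)$ whenever $\alpha_{s^*}+\tau_a\in g(I)$ for all $a\in\mathcal A^*$. For a known scale, every table in $C(x)$ arises in this way. Note also that $g(I)$ is open, and that every route $f$ to $a$ satisfies $\int g\,d\mu_f=\alpha_{s^*}+\tau_a$.

\medskip\emph{Part (a).} If $s^*$ and $a$ are connected, a route determines $m_{s^*,a}$ and gives the stated formula. Otherwise, a small shift of the component of $a$ changes $m_{s^*,a}$.

\medskip\emph{Part (b).} If $a$ and $a'$ lie in different components, at least one of these components excludes $s^*$. A small shift of that component changes exactly one of the two means, and hence their difference. If $a$, $a'$, and $s^*$ lie in one component, both means are determined. In the remaining case, $\tau_a-\tau_{a'}$ is determined while $v=\alpha_{s^*}+\tau_{a'}$ is free. The possible differences are then the values of the displayed function.

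\medskip\emph{Part (c).} Write $y=m_{s^*,a}(x)$. Suppose $\mu_f=\delta_y$ for some route $f$. A table in $C(x)$ with scale $\tilde g$ and target entry $\tilde y$ satisfies $\tilde g(\tilde y)=\int\tilde g\,d\mu_f=\tilde g(y)$. Thus $\tilde y=y$.

Now suppose that no route has this property. If there is no route at all, a shift changes $y$. Otherwise fix a route $f$, and let $\M_0$ be the space of measures of circulations on $\Ob(x)$. Adding a circulation to $f$ gives another route, so $\mu_f-\delta_y\notin\M_0$. All these measures are supported on one finite set. By linear algebra, there is a function $\varphi$ on that set with
\[
\int\varphi\,d\mu=0\ \ (\mu\in\M_0),\qquad\int\varphi\,d(\mu_f-\delta_y)\ne0.
\]
Extend $\varphi$ to a smooth function with compact support in $I$. For small $\epsilon\ne0$, the strict curvature inequalities give $\tilde g=g+\epsilon\varphi\in\G$. The observed table is additive on $\tilde g$. The number $\int\tilde g\,d\mu_f$ lies in $\tilde g(I)=g(I)$ and differs from $\tilde g(y)$. It therefore gives a second possible value of the target mean. \qed

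\subsection*{S6. Proof of Proposition \ref{approx}}

An acyclic table is additive on every scale. By A4 and the construction in Section S2, the identified set is $\{\Psi(g):g\in\G\}$, where
\[
\Psi(g)=\sum_ab_a\E\Big[g^{-1}\Big(\int g\,d\mu_{a,X}\Big)\ \Big|\ S=s^*\Big].
\]
Normalize $g$ to have value zero and derivative one at the left endpoint of $J$. On $J$, the functions $g'$ are then bounded above and away from zero, and $\log g'$ is Lipschitz, uniformly in $g$. All implied constants below have the dependence allowed for $M$.

\medskip\emph{Part (a).} Fix $a$ and $x$. Write $\mu=\mu_{a,x}$, $z=z_a(x)$, $d=d(x)$, and $y=g^{-1}(\int g\,d\mu)$. The measure $\mu$ has mass one, and its total variation is at most twice the number of sources. Hence the convex hull $H\subset J$ of $z$ and the atoms of $\mu$ has length $O(d)$.

The measure $\mu-\delta_z$ has zero mass and zero first moment. So
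\[
B(t)=\int(v-t)^+\,d(\mu-\delta_z)(v)
\]
vanishes outside $H$ and is $O(d)$ on $H$. Taylor's formula with integral remainder gives
\[
g(y)-g(z)=\int g\,d(\mu-\delta_z)=\int_H\kappa_g(t)g'(t)B(t)\,dt=O(d^2).
\]
Thus $y-z=O(d^2)$. By the mean value theorem, the left side equals $g'(\xi)(y-z)$ for some $\xi$ between $y$ and $z$. Since $d$ is at most the length of $J$, we have $g'(t)/g'(\xi)=1+O(d)$ for $t\in H$. Therefore $y=z+\int\kappa_gB\,dt+O(d^3)$. Averaging gives, uniformly in $g$,
\[
\Psi(g)=\psi_{\mathrm{diff}}+\int_J\kappa_gK\,dt+O\big(\E[d(X)^3\mid S=s^*]\big).
\]
Every measurable function between $\kappa_0$ and $\kappa_1$ is the curvature of some $g\in\G$. Optimizing pointwise in $t$ proves (a).

\medskip\emph{Part (b).} Given $g$, choose $u$ so that the corresponding normalized scale $\tilde g$ has the same integral of curvature as $g$ on each of the $k$ intervals. Then $\log g'-\log\tilde g'$ vanishes at their endpoints and is $O(1/k)$ on $J$. Hence $g-\tilde g=O(1/k)$ on $J$. With $\tilde y=\tilde g^{-1}(\int\tilde g\,d\mu)\in J$,
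\[
g(y)-g(\tilde y)=\int(g-\tilde g)\,d\mu+\tilde g(\tilde y)-g(\tilde y)=O(1/k).
\]
So $y-\tilde y=O(1/k)$, and $\Psi(g)-\Psi(\tilde g)=O(1/k)$. \qed

\subsection*{S7. Proof of Proposition \ref{hard}}

Computing the size of a maximum cut in a simple unweighted graph is NP-hard \cite{gjs}. Take such a graph with vertices $1,\dots,n$ and $N\ge1$ edges, and let $\chi$ be the size of its maximum cut. Put
\[
\eta=\frac1{k_0nN},\qquad t_j=\frac12+j\eta\quad(0\le j\le n),
\]
where $k_0\ge100$ is an absolute integer constant chosen below. All implied constants are absolute and independent of $k_0$.

\medskip\emph{The observed law.} For each edge $\{i,j\}$ with $i<j$, create four covariate patterns with
\[
(r,p,\sigma)=(t_j,t_{i-1},-1),\quad(t_j,t_i,1),\quad(t_{j-1},t_{i-1},1),\quad(t_{j-1},t_i,-1).
\]
In each pattern set $q=r+\sigma\eta^3$ and $m_{1,1}=1/2$. Give the $4N$ patterns equal probability in both sources. Let the two sources, and the two arms within each source, also be equally likely. This law has polynomial description length.

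For every $g\in\Gb$, the value $T_g$ lies between $z+D/r$ and $z-D/(1-r)$, by Section S3. (The curvature comparison there applies to $T_g$ once $T_g\in I$. This holds along the segment from $g_0$ to $g$, by continuity, because the bracket is a compact subset of $I$.) Thus $T_g=p+O(\eta^3)$, and A4 holds with $J=[0.4,0.6]$. The sharp upper bound is $\sup_g\Psi(g)$, where $\Psi(g)=\E[T_g\mid S=1]$.

\medskip\emph{The objective.} Apply the mean value theorem to both sides of $g(T_g)-g(p)=g(q)-g(r)$. Since $\log g'$ is uniformly Lipschitz on $J$,
\[
T_g=p+\sigma\eta^3\frac{g'(r)}{g'(p)}+O(\eta^6).
\]
Write $w_j=g'(t_j)$ and $\bar p=\E[p\mid S=1]$. Summing over the four patterns of each edge gives
\[
\Psi(g)=\bar p-\frac{\eta^3}{4N}\sum_{\{i,j\}}(w_j-w_{j-1})\Big(\frac1{w_{i-1}}-\frac1{w_i}\Big)+O(\eta^6).
\]
Define
\[
\zeta_j=\frac1{2\eta}\log\frac{w_j}{w_{j-1}}=\frac1{2\eta}\int_{t_{j-1}}^{t_j}\kappa_g\,dt.
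\]
On $[t_0,t_n]$ we have $\kappa_0(t)=-1/t=-2+O(n\eta)$ and $\kappa_1(t)=1/(1-t)=2+O(n\eta)$. As $g$ ranges over $\Gb$, the vector $\zeta$ therefore ranges over a product of intervals whose endpoints are $\pm1+O(n\eta)$. Also,
\[
(w_j-w_{j-1})\Big(\frac1{w_{i-1}}-\frac1{w_i}\Big)=\frac{w_{j-1}}{w_i}\Big(\frac{w_j}{w_{j-1}}-1\Big)\Big(\frac{w_i}{w_{i-1}}-1\Big)=4\eta^2\{\zeta_i\zeta_j+O(n\eta)\}.
\]
Consequently, uniformly in $g$,
\[
\frac N{\eta^5}\{\Psi(g)-\bar p\}=-\sum_{\{i,j\}}\zeta_i\zeta_j+O(Nn\eta).
\]

\medskip\emph{The reduction.} The function $-\sum_{\{i,j\}}\zeta_i\zeta_j$ is affine in each coordinate. Its maximum over $[-1,1]^n$ is thus attained at a vertex, and equals $2\chi-N$. Moving the endpoints of the intervals by $O(n\eta)$ changes this maximum by $O(Nn\eta)$. Since $Nn\eta=1/k_0$,
\[
\frac N{\eta^5}\Big\{\sup_g\Psi(g)-\bar p\Big\}=2\chi-N+O(1/k_0).
\]
Choose $k_0$ so that the error is less than $1/2$. An approximation of the sharp upper bound to within $\epsilon=\eta^5/(4N)$ then determines $\chi$ by rounding. Because $1/\epsilon$ is polynomial in $n$ and $N$, an algorithm of the stated kind would compute maximum cuts in polynomial time. \qed

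\end{document}
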